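\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
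\newcommand{\bK}{\mathbb{K}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\hgamma}{\widehat{\gamma}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Cliff}{\mathrm{Cliff}}
\newcommand{\FHT}{\mathrm{FHT}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\pt}{pt}

\begin{document}
\sloppy
\title[Fredholm modules and loop group representations]{Fredholm modules and the Freed-Hopkins-Teleman theorem for all compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any compact Lie group $G$ and any regular twisting, we attach to each cycle for the equivariant twisted K-homology of $G$ a unitary representation of the loop group, together with an intertwining operator. The kernel of this operator has finite length, and taking the kernel is inverse to the Freed-Hopkins-Teleman isomorphism. This extends a theorem of Loizides, in which $G$ is simple and simply connected and the output is a formal character. The proof shows directly, over the integers, that the map is bijective. For a geometric cycle, the representation can be generated from the $L^2$-kernel of a Dirac-type operator.
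\end{abstract}
\maketitle

\section{Introduction}
The theorem of Freed, Hopkins and Teleman \cite{FHTI,FHTII,FHTIII} expresses the equivariant twisted K-theory of a compact Lie group $G$, acting on itself by conjugation, in terms of representations of loop groups. When $G$ is simple and simply connected, it identifies the Verlinde ring $R_k(G)$ with the K-homology of $G$ twisted at level $k+\mathrm{h}^\vee$. In \cite{FHTIII} the theorem is proved for every compact Lie group. In that generality one fixes $f\in G$, and lets $X\subset G$ be the union of the components conjugate to the component of $f$. A graded central extension $\tau$ of the $f$-twisted loop group $LG=L_fG$ determines a Dixmier-Douady bundle $\A$ over $X$. If $\tau$ satisfies a non-degeneracy condition called \emph{regularity}, then a family of Dirac operators, followed by Poincar\'e duality, gives isomorphisms
\[ \FHT\colon R_i(LG^\tau)\rightarrow \K^G_i(X,\A),\qquad i=0,1. \]
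The left hand side is generated by the \emph{admissible} representations. For a positive, rotation-equivariant twisting, these are the positive energy representations.

The Dirac family produces a cycle from a representation. The reverse problem is to recover the representation from a cycle, that is, from an equivariant Fredholm module over the algebra of sections of $\A$. Following a suggestion in \cite[Remark 3.5]{FHTIII}, Loizides \cite{Loizides} constructed an inverse at the level of cycles when $G$ is connected, simply connected and simple, and $k>0$. His map sends a cycle to a formal character of a maximal torus, the Weyl-Kac numerator. He raises three further questions: to treat more general groups, to obtain an actual representation, and to prove injectivity without appealing to the Freed-Hopkins-Teleman theorem. For the last, he indicates that his method should work up to torsion at the primes dividing the order of the Weyl group. Our main result answers all three, for all the groups and twistings above.

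\begin{theorem}\label{thm:main}
Let $G$ be a compact Lie group, $f\in G$, and let $\tau$ be a regular graded central extension of $L_fG$. Definition \ref{def:I} associates to each cycle $(H,\rho,F)$ for $\K^G_i(X,\A)$ a Hilbert direct sum $\mathbf H$ of admissible representations, and an odd self-adjoint intertwining operator $\mathbf F$ on $\mathbf H$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The operator $\mathbf F$ has closed range, and $\ker\mathbf F$ is a finite sum of irreducible representations.
\item The assignment $(H,\rho,F)\mapsto\ker\mathbf F$ induces an isomorphism
\[ \sI\colon \K^G_i(X,\A)\rightarrow R_i(LG^\tau), \]
and its inverse is the Freed-Hopkins-Teleman map.
\end{enumerate}
\end{theorem}

The passage from characters to representations is forced by the generality. Already for $SO(3)$, distinct classes can have the same formal character, and there can be classes of odd degree (Example \ref{ex:SO3}).

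The construction runs as follows. Let $T$ be a maximal torus of the centralizer of $f$, and let $\Sigma=Tf$. As in \cite{Loizides}, we restrict the cycle to a tubular neighborhood of $\Sigma$, multiply by a Bott element, and lift to the universal cover $\ft$ of $\Sigma$. We take the Bott element to have values in a Clifford algebra. This keeps the symmetry under the whole group $\Gamma\subset LG$ of gauge transformations preserving $\ft$, an extension of the extended affine Weyl group by $T$. The result is an operator $\tF$, given by a closed formula in $F$, which is Fredholm on each weight space of $T$. We then take the regular weight spaces as spaces of lowest weight vectors. They generate $\mathbf H$, and $\tF$ induces $\mathbf F$.

The proof of (b) has an analytic part and a topological part. In the analytic part we deform an arbitrary cycle on $\ft$ to its kernel, by contracting each weight space to its own point of $\ft$. This takes the place of the Baum-Connes isomorphism. The topological part compares $X$ with $\Sigma$. Here we adapt to K-homology the Weyl map argument of \cite[Section 7]{FHTIII}, and the vanishing of Dirac induction on singular weights, which is used in a similar way by Bunke and Schr\"oder \cite{BunkeSchroder}. From \cite{FHTIII} we quote only representation theory: the lowest weight classification and the description of the Dirac family near its kernel. We do not assume that $\FHT$ is injective or surjective.

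We also specialize to geometric cycles, including the D-cycles of Baum, Carey and Wang \cite{BCW}. In that case $\tF$ may be replaced with a Dirac-type operator on a covering space (Theorem \ref{thm:geo}). This extends the index formula of \cite{Loizides}. Operators of this kind, and their Fredholm property on weight spaces, come from the work of Loizides, Meinrenken and Song on Hamiltonian loop group spaces \cite{LMS,LS}.

Two other lines of work are close to ours. Takata \cite{Takata1,Takata2} studies assembly maps for loop groups of tori. Freed and Teleman \cite{FreedTeleman} lift the Freed-Hopkins-Teleman isomorphism, for connected $G$, to an equivalence of categories. Their objects are matrix factorizations, whose square is prescribed, whereas the cycles considered here are arbitrary.

Sections 2 and 3 contain background on twisted K-homology and loop groups. Section 4 is the analytic part of the argument. In Section 5 we define $\sI$ and prove Theorem \ref{thm:main}, and Section 6 treats geometric cycles.

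\vspace{0.3cm}
\noindent\textbf{Notation.}
Algebras, modules, tensor products and commutators are $\bZ_2$-graded, and $\deg$ denotes parity. For a Euclidean space $W$, the complex Clifford algebra $\Cliff(W)$ has odd self-adjoint generators $c(w)$ with $c(w)^2=|w|^2$. We put $\bC_i=\Cliff(\bR^i)$, and $\Cl(Y)=C_0(Y,\Cliff(TY))$ for a Riemannian manifold $Y$. Compact operators are denoted $\bK$. The group $G$ is compact, its Lie algebra $\g$ has an invariant inner product, and $TG$ is trivialized by right translation. The centralizer of $g$ is $G_g$. A hat denotes a lift of a group element to a central extension.

\section{Twisted K-homology}
We collect here the facts from KK-theory that will be needed; see \cite{Blackadar,Kasparov}. Let $\A$ be a $G$-equivariant graded Dixmier-Douady bundle over a compact space $X$, with algebra of sections $C(\A)$. Its twisted K-homology is
\[ \K_i^G(X,\A)=\KK_G(C(\A),\bC_i). \]
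A cycle $(H,\rho,F)$ consists of an equivariant Hilbert $\bC_i$-module $H$, a covariant representation $\rho$ of $C(\A)$, and an odd operator $F$ such that $[F,\rho(a)]$ and $\rho(a)(F^2-1)$ are compact. We always take $\rho$ non-degenerate and $F$ self-adjoint and invariant, as one can arrange by compressing and averaging. An operator $R$ is \emph{locally compact} if all the $\rho(a)R$ are compact.

\subsection{Connections.}\label{sec:conn}
Let $(H,\rho,F)$ be a cycle over an algebra $A$, and $\E$ a countably generated Hilbert $A$-module. For $u\in\E$ let $T_u\colon H\to\E\otimes_AH$ be the map $h\mapsto u\otimes h$. An odd self-adjoint operator $F'$ on $\E\otimes_AH$ is an \emph{$F$-connection} if $F'T_u-(-1)^{\deg u}T_uF$ is compact for all homogeneous $u$. Connections exist, and they make $\E\otimes_AH$ into a cycle over $\bK(\E)$. Two connections differ by a locally compact operator, and a connection for a connection is a connection for the tensor product module \cite[Section 18.3]{Blackadar}.

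\subsection{Fundamental classes.}
Let a compact group $K$ act isometrically on a manifold $Y$. The operator $d+d^\ast$ defines Kasparov's fundamental class $[\sD_Y]\in\KK_K(\Cl(Y),\bC)$ \cite[Definition 4.2]{Kasparov}. It is compatible with restriction to open subsets and with changes of metric. It is also multiplicative in fibre bundles with compact structure group (cf. \cite{AtiyahSinger}). Let $Z\subset Y$ be a compact invariant submanifold. Clifford multiplication by the radial vector field of a tubular neighborhood defines the Thom class $\beta_Z\in\KK_K(\Cl(Z),\Cl(Y))$. Multiplicativity and Bott periodicity give
\begin{equation}\label{eq:thom}
\beta_Z\otimes_{\Cl(Y)}[\sD_Y]=[\sD_Z].
\end{equation}
We will often use that the class of a bundle endomorphism which is invertible off a compact set depends only on its germ along that set.

The following form of Atiyah's rotation trick \cite{Atiyah} keeps track of a sign.
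\begin{lemma}\label{lem:rotation}
Let $W$ be an orthogonal representation of $K$, and let $\beta^-\in\KK_K(\bC,\Cliff(W)\otimes C_0(W))$ be the class of the function $z\mapsto c(-z)$. Then
\[ \beta^-\otimes_{C_0(W)}[\sD_W]=1\in\KK_K(\Cliff(W),\Cliff(W)). \]
\end{lemma}
\begin{proof}
The left side is $(\beta^-\otimes1)\otimes(1\otimes[\sD_W])$. Consider the module $C_0(W,\Cliff(W\oplus W))$, with $w\in W$ acting on the left by $c(w\sin t,w\cos t)$, and with operator $z\mapsto c(-z\cos t,z\sin t)$. The two anticommute for all $t$. At $t=0$ the cycle is $\beta^-\otimes1$, and at $t=\pi/2$ it is $1\otimes\beta_{\{0\}}$. Now apply \eqref{eq:thom}.
\end{proof}

\subsection{Dirac induction.}
Let $L\subset G$ be a closed subgroup with Lie algebra $\mathfrak l$, and let $A,B$ be $G$-$C^\ast$ algebras. Kasparov's induction homomorphism \cite[Section 3]{Kasparov} sends a class $y\in\KK_L(A,B\otimes\Cliff(\mathfrak l^\perp))$ to a class $i_L^G(y)\in\KK_G(C(G/L,A),B\otimes\Cl(G/L))$. Restrict it to the constant functions $A\subset C(G/L,A)$ and multiply by $[\sD_{G/L}]$. This defines
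\[ \ind_L^G\colon\KK_L(A,B\otimes\Cliff(\mathfrak l^\perp))\rightarrow\KK_G(A,B). \]
When $G/L$ is finite, this is ordinary induction of cycles. Since $i_L^G$ respects products, $\ind_L^G$ is \emph{natural}: it commutes with Kasparov products by $G$-equivariant classes, and with tensoring by a $G$-$C^\ast$ algebra. By multiplicativity of fundamental classes it is \emph{transitive}: $\ind_L^G=\ind_K^G\circ\ind_L^K$ for $L\subset K\subset G$.

\subsection{Graded central extensions.}
A graded central extension $\tau$ of a group $\Gamma$ is a central extension $\Gamma^\tau$ by $U(1)$, together with a homomorphism $\epsilon\colon\Gamma\to\bZ_2$. A \emph{$\tau$-module} over a $\Gamma$-$C^\ast$ algebra $B$ is a Hilbert $B$-module with a compatible action of $\Gamma^\tau$, in which the central circle has weight $1$ and $\hgamma$ has parity $\epsilon(\gamma)$. An operator $F$ on it is \emph{invariant} if
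\[ \hgamma F\hgamma^{-1}=(-1)^{\epsilon(\gamma)\deg F}F. \]
Let $E$ be a $\tau$-module over $B$ and $V$ a $\tau$-module over $\bC$. The diagonal action $v^\ast\otimes e\mapsto\hgamma v^\ast\otimes\hgamma e$ makes $V^\ast\otimes E$ an ordinary $\Gamma$-equivariant module, and $1\otimes F$ commutes with $\Gamma$ if and only if $F$ is invariant.

\begin{remark}\label{rem:pin}
Suppose $\Gamma$ acts orthogonally on $W$, and let $E$ be a $\tau$-module over $B\otimes\Cliff(W)$. If $u\in\mathrm{Pin}^c(W)$ lifts the action of $\gamma$, the map
\[ e\mapsto(-1)^{\deg u\deg e}(\hgamma e)u \]
is $\Cliff(W)$-linear. These maps form an action of a graded extension $\tau'$, the twist of $\tau$ by $\mathrm{Pin}^c(W)$, and the invariant operators are unchanged. So we may make the action on $\Cliff(W)$ trivial, at the cost of replacing $\tau$ with $\tau'$. The Lie algebras of the two extensions are canonically isomorphic.
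\end{remark}

\section{Loop groups and the Freed-Hopkins-Teleman map}
Fix $f\in G$, and let $X$ be as in the introduction. The twisted loop group $LG=L_fG$ consists of the smooth maps $\gamma\colon\bR\to G$ with $\gamma(s+1)=f\gamma(s)f^{-1}$. Its Lie algebra is denoted $L\g$. Let $\tau$ be a smooth graded central extension of $LG$.

\subsection{The Dixmier-Douady bundle.}
Let $P$ be the space of smooth paths $p\colon\bR\to G$ such that $q(p)=p(s+1)fp(s)^{-1}$ is independent of $s$. The groups $G$ and $LG$ act by left and right multiplication, and $q\colon P\to X$ is a $G$-equivariant principal $LG$-bundle. Fix a separable $\tau$-module $V$ over $\bC$ with non-zero even part (see Remark \ref{rem:V}), and put
\[ \A=P\times_{LG}\bK(V^\ast),\qquad A=C(\A). \]
This is the model used in \cite{Loizides}. Different choices of $V$ give canonically Morita equivalent bundles.

\subsection{The torus $\Sigma$ and the group $\Gamma$.}
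Let $T$ be a maximal torus of $G_f$, with Lie algebra $\ft$, integral lattice $\Pi$ and weight lattice $\Pi^\ast$. Put
\[ \fp=\ft^\perp\subset\g,\qquad\Sigma=Tf,\qquad N=\{n\in G\mid n\Sigma n^{-1}=\Sigma\}. \]
The group $N$ normalizes $T=\Sigma\Sigma^{-1}$, hence acts on $\ft$ and $\fp$. The following facts are classical.

\begin{lemma}\label{lem:lie}
The identity component of $N$ is $T$, and every conjugacy class in $X$ meets $\Sigma$. For $g\in\Sigma$, the torus $T$ is maximal in $G_g$, its normalizer in $G_g$ is $N\cap G_g$, and
\[ \{a\in G\mid a^{-1}ga\in\Sigma\}=G_gN. \]
\end{lemma}
\begin{proof}
On the centralizer of $\ft$ in $\g$ we have $\Ad_g=\Ad_f$, with fixed subspace $\ft$. So $T$ is maximal in $G_g$. Since $\Sigma=Tg$, an element of $G_g$ normalizes $T$ exactly when it lies in $N$. A vector $z$ in the Lie algebra of $N$ centralizes $\ft$, and $(1-\Ad_f)z\in\ft\subset\ker(1-\Ad_f)$. Hence $\Ad_fz=z$, and $z\in\ft$.

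Take a shortest geodesic from $f$ to a given conjugacy class in $X$. It is orthogonal to that class. A Killing field has constant inner product with the velocity of a geodesic, so it is also orthogonal to the class of $f$. It therefore ends at $\exp(z)f$ with $\Ad_fz=z$, and $G_f$ conjugates $z$ into $\ft$.

Finally, if $a^{-1}ga\in\Sigma$ then $aTa^{-1}$ is a maximal torus of $G_g$. It equals $kTk^{-1}$ for some $k\in G_g$, and then $k^{-1}a\in N$.
\end{proof}

For $\xi\in\ft$ let $p_\xi(s)=\exp(s\xi)$ and $g_\xi=q(p_\xi)=\exp(\xi)f$. Thus $\xi\mapsto g_\xi$ is the universal covering of $\Sigma$. Let $\Gamma\subset LG$ be the group of loops
\[ \gamma(s)=\exp(-s\eta)n,\qquad n\in N,\quad\eta\in\ft,\quad nfn^{-1}=\exp(\eta)f. \]
It is an extension of $N$ by $\Pi$, with identity component $T$. It acts on $\ft$ by the isometries $\gamma\xi=\Ad_n\xi+\eta$, properly and cocompactly, and $np_\xi\gamma^{-1}=p_{\gamma\xi}$. The stabilizer $\Gamma_\xi$ projects isomorphically onto $N\cap G_{g_\xi}$.

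Scale the inner product so that $(g,\zeta)\mapsto\exp(-\zeta)g$ embeds $\Sigma\times\{\zeta\in\fp:|\zeta|<2\}$ in $X$, and let $U$ be the image of the part where $|\zeta|<1$. We regard $\zeta$ as an $N$-equivariant map $U\to\fp$. For $g\in\Sigma$ and $z\in\fp$,
\begin{equation}\label{eq:linear}
\zeta\big(\exp(-z)\,g\exp(z)\big)=(1-\Ad_g)z+O(|z|^2).
\end{equation}
Choose a smooth function $\lambda$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. The path $\exp(-\lambda(s)\zeta)\exp(s\xi)$ extends to an element $p_{\xi,\zeta}\in P$ over $\exp(-\zeta)g_\xi$, and $np_{\xi,\zeta}\gamma^{-1}=p_{\gamma\xi,\Ad_n\zeta}$. Evaluation on these paths identifies $\A|_U$, $N$-equivariantly, with the pullback of $\A|_\Sigma$. It also gives
\[ A_\Sigma:=C(\A|_\Sigma)=C(\ft,\bK(V^\ast))^\Pi. \]

\subsection{Weights.}
Fix $i\in\{0,1\}$ and put
\[ Q=\bC_i\otimes\Cliff(\fp), \]
with $\Gamma$ acting through $N$. Let $E$ be a $\tau$-module for $\Gamma$ over $Q$, or over $C([0,1],Q)$. The torus $T^\tau$ does not act $Q$-linearly, but the modified action of Remark \ref{rem:pin} does. By the \emph{weights} of $E$ we always mean the weights of the modified action. They lie in the affine space $\ft^\ast_\tau$ of linear forms on the Lie algebra of $T^\tau$ with central weight $1$. More precisely, they lie in the $\Pi^\ast$-coset $\Lambda\subset\ft^\ast_\tau$ obtained by shifting the weights of $T^\tau$ by a weight of the spinors of $\fp$. We have $E=\bigoplus_{\mu\in\Lambda}E_\mu$, and we write $P_\mu$ for the projections. Invariant operators commute with the $P_\mu$, and $\hgamma E_\mu=E_{\gamma\mu}$.

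An element $\eta\in\Pi$ acts on $\ft^\ast_\tau$ as translation by a weight $\kappa(\eta)\in\Pi^\ast$. The linear extension $\kappa\colon\ft\to\ft^\ast$ is $N$-equivariant. \emph{From now on $\tau$ is regular} in the sense of \cite[Section 2]{FHTIII}. This means that $\kappa$ is invertible, and that $\tau$ satisfies an analytic condition on loops in the centre of $\g$. The analytic condition is used only in Theorem \ref{thm:FHT}. Note that $\Lambda/\Pi$ is finite.

\begin{lemma}\label{lem:nu}
There is a $\Gamma$-equivariant affine isomorphism $\nu\colon\ft\to\ft^\ast_\tau$.
\end{lemma}
\begin{proof}
The affine maps with linear part $\kappa$ form an affine space on which $\Gamma$ acts. Both $T$ and $\Pi$ act trivially, so the action factors through the finite group $N/T$ and has a fixed point.
\end{proof}

For $\mu\in\Lambda$ put $\xi_\mu=\nu^{-1}(\mu)$, $g_\mu=g_{\xi_\mu}$ and $N_\mu=N\cap G_{g_\mu}$. The stabilizer $\Gamma_\mu=\Gamma_{\xi_\mu}$ is isomorphic to $N_\mu$, and in particular is compact. We call $\mu$ \emph{regular} if the identity component of $G_{g_\mu}$ is $T$, and \emph{singular} otherwise. Accordingly $\Lambda=\Lambda_\reg\sqcup\Lambda_\sing$ and $E=E_\reg\oplus E_\sing$.

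A $\tau$-module over $Q$ is \emph{finite} if its weight spaces are finite dimensional. Let $R_i(\Gamma^\tau)$ be the Grothendieck group of finite modules, modulo those admitting an invariant odd self-adjoint unitary. It is the direct sum of a regular part $R_i(\Gamma^\tau)_\reg$ and a singular part $R_i(\Gamma^\tau)_\sing$.

Let $\ev_\mu$ denote evaluation of sections at $g_\mu$, where the fibre is identified with $\bK(V^\ast)$ using $p_{\xi_\mu}$. For finite $E$, the module $V^\ast\otimes E_\mu$ with the zero operator defines a class in $\KK_{N_\mu}(\bK(V^\ast),Q)$. We obtain a homomorphism
\begin{equation}\label{eq:J}
J\colon R_i(\Gamma^\tau)\to\K_i^G(X,\A),\qquad J[E]=\sum_{\mu\in\Lambda/\Gamma}\ind_{N_\mu}^G\ev_\mu^\ast[V^\ast\otimes E_\mu].
\end{equation}

\subsection{Admissible representations.}\label{sec:adm}
A unitary representation is \emph{admissible} if it is a finite-multiplicity sum of completed lowest weight representations of the Lie algebra \cite[Section 2]{FHTIII}. Let $\Rep_i$ be the category of graded admissible representations of $LG^\tau\ltimes\Cliff(L\g^\ast)$ on $\tau$-modules over $\bC_i\otimes\Cliff(\g)$. Here $LG$ acts on $\Cliff(\g)$ through evaluation at $0$. Let $R_i(LG^\tau)$ be its Grothendieck group, modulo the objects admitting an odd self-adjoint unitary intertwiner.

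The factor $\Cliff(\g)$ accounts for Poincar\'e duality. By Remark \ref{rem:pin} it amounts to a shift of the twisting and the degree, so that $R_i(LG^\tau)$ is one of the groups $R^\ast(LG_s)$ of \cite[Section 1]{FHTIII}. The Clifford algebras can be removed by factoring out a spinor module, which leaves an admissible representation of $LG$ at a shifted level. For $G$ simple and simply connected and $\tau$ of level $k+\mathrm h^\vee$, one gets $R_0(LG^\tau)=R_k(G)$ and $R_1(LG^\tau)=0$.

Each $\mathbf M\in\Rep_i$ carries the Dirac family of \cite{FHTIII}, an invariant family of odd operators parametrized by the connections $p^{-1}dp$, $p\in P$. We take these operators to be self-adjoint. The family descends to the bundle $P\times_{LG}(V^\ast\otimes\mathbf M)$, and defines a twisted K-theory class, which we view in $\KK_G(A,\bC_i\otimes\Cl(X))$. Its product with $[\sD_X]$ is the Poincar\'e dual class \cite{Tu}, denoted $\FHT[\mathbf M]$. Write $\slashed{D}_\xi$ for the operator at $p_\xi$. We quote the following, in our notation.

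\begin{theorem}[{\cite[Theorem 4 and Sections 10--13]{FHTIII}}]\label{thm:FHT}
For a suitable choice of $\nu$ in Lemma \ref{lem:nu}, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The operator $\slashed{D}_\xi$ is invertible unless $\xi=\xi_\mu$ with $\mu$ regular. Its kernel is then the space of lowest weight vectors of weight $\mu$, for the polarization determined by $\xi_\mu$. This is a $\Cliff(\ft)$-bimodule, hence has the form $\sL(\mathbf M)_\mu\otimes\Cliff(\ft)$ for a $Q$-module $\sL(\mathbf M)_\mu$. The class of the Dirac family is the sum, over $\mu\in\Lambda_\reg/\Gamma$, of the Thom push-forwards of $\sL(\mathbf M)_\mu$ from the conjugacy class of $g_\mu$.
\item The functor $\sL(\mathbf M)=\bigoplus_\mu\sL(\mathbf M)_\mu$ is an equivalence from $\Rep_i$ to the category of finite modules with regular weights.
\end{enumerate}
\end{theorem}

Our $T$ and $\Gamma$ are $\underline T$ and $N_{\mathrm{aff}}$ in \cite{FHTIII}, where modules for $\Gamma^\tau$ are described as twisted $\Gamma/T$-equivariant bundles over the set of weights. The normal space to the class of $g_\mu$ is $\ft$, and we normalize the left action of $\Cliff(\ft)$ to be the one given by the variation of $\slashed D_\xi$ with $\xi$. The tangent space is $\fp$. The orbit map identifies it with $\fp$ by $1-\Ad_{g_\mu}$, which is joined to the identity by the isomorphisms $1-s\Ad_{g_\mu}$. Fixing $\nu$ as in the theorem, we conclude from (a) and \eqref{eq:thom} that
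\begin{equation}\label{eq:FHTJ}
\FHT=J\circ\sL.
\end{equation}

The inverse $\sB$ of $\sL$ is the usual construction of a representation from its lowest weight vectors. Given a regular $\mu$, let the lowering operators of its polarization, in both $L\g$ and $\Cliff(L\g^\ast)$, act by zero on $E_\mu\otimes\Cliff(\ft)$. Form the induced Verma module, divide by the null space of its invariant Hermitian form, and complete. The result is a representation of the open subgroup of $LG^\tau$ generated by the identity component and $\Gamma_\mu^\tau$. Induce it to $LG^\tau$, and sum over $\mu\in\Lambda_\reg/\Gamma$ to obtain $\sB(E)$.

Both categories in (b) are semisimple with finitely many simple objects, and $\sL$ preserves adjoints. So the equivalence extends to Hilbert direct sums and bounded intertwiners, and it preserves kernels and spectra. Since the $\Gamma_\mu$ are compact, every $\tau$-module over $Q$ is a Hilbert sum of finite ones. Thus $\sB(E_\reg)$ is defined for every $E$.

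\begin{remark}\label{rem:V}
A module $V$ always exists. The $\xi\in\ft$ for which $\dim G_{g_\xi}>\dim T$ form a locally finite union of hyperplanes, and replacing $\tau$ with $m\tau$ multiplies $\kappa$ by $m$. So $m\tau$ has regular weights for all large $m$, and by Theorem \ref{thm:FHT}(b) it has a non-zero admissible representation $V_m$. One can take $V=V_{m+1}\otimes V_m^\ast$, with the grading reversed if necessary.
\end{remark}

\section{Periodic cycles and the twisted K-homology of $\Sigma$}
In this section we compute $\KK_N(A_\Sigma,Q)$ at the level of cycles.

\begin{definition}
A \emph{periodic cycle} $(\tH,\phi,\tF)$ consists of a countably generated $\tau$-module $\tH$ for $\Gamma$ over $Q$, a non-degenerate covariant representation $\phi$ of $C_0(\ft)$, and an invariant odd self-adjoint operator $\tF$, such that:
\begin{itemize}
\item $\phi(h)(\tF^2-1)$ and $[\tF,\phi(h)]$ are compact for all $h\in C_0(\ft)$;
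\item $\tF$ has \emph{finite propagation}: $\phi(h_1)\tF\phi(h_2)=0$ whenever the distance between the supports of $h_1$ and $h_2$ exceeds some fixed constant.
\end{itemize}
A \emph{homotopy} is a triple of the same kind over $C([0,1],Q)$.
\end{definition}
The representation $\phi$ extends to bounded continuous functions. It commutes with the $P_\mu$, because $T$ acts trivially on $\ft$.

\subsection{Lifting a cycle to $\ft$.}
Regard $V$ as $\bK(V^\ast,\bC)$. Let $\E$ be the completion of $C_c(\ft,V)$ for the $A_\Sigma$-valued inner product
\[ \langle u_1,u_2\rangle=\sum_{\eta\in\Pi}\eta\cdot(u_1^\ast u_2). \]
It is a $\tau$-module for $\Gamma$ over $A_\Sigma$, on which $C_0(\ft)$ acts by multiplication. As $\Pi$ acts freely and properly on $\ft$, this is the standard imprimitivity bimodule between the twisted crossed product $\bK(\E)=\Pi\ltimes_\tau C_0(\ft)$ and the fixed-point algebra $A_\Sigma$ (cf. \cite[Section 4]{Loizides}).

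Choose real functions $\chi_1,\dots,\chi_l\in C_c(\ft)$, each with support disjoint from its non-trivial $\Pi$-translates, such that $\sum_j\int_\Gamma(\gamma\chi_j)^2\,d\gamma=1$. Choose an even unit vector $v\in V$, and put $u_j=\chi_jv\in\E$. Given a cycle $(H,\rho,F)$ for $\KK_N(A_\Sigma,Q)$, define its \emph{lift} by
\begin{equation}\label{eq:lift}
\tH=\E\otimes_{A_\Sigma}H,\qquad\tF=\sum_j\int_\Gamma(-1)^{\epsilon(\gamma)}\,T_{\hgamma u_j}\,F\,T_{\hgamma u_j}^\ast\,d\gamma,
\end{equation}
with $\phi$ induced by the action on $\E$. The integrand does not depend on the choice of $\hgamma$.

\begin{proposition}\label{prop:lift}
The lift is a periodic cycle, and $\tF$ is an $F$-connection. Lifting identifies $\KK_N(A_\Sigma,Q)$ with the set of homotopy classes of periodic cycles.
\end{proposition}
\begin{proof}
The support condition gives $T_{\hgamma u_j}T_{\hgamma u_j}^\ast=\phi(\gamma\chi_j)^2$, and the sum of the integrals of these operators is $1$. So \eqref{eq:lift} converges strictly and $\|\tF\|\le\|F\|$. The operator $\tF$ is odd, self-adjoint and invariant. Its propagation is at most the largest diameter of the supports of the $\chi_j$.

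Let $u\in C_c(\ft,V)$ be homogeneous. Then $T_{\hgamma u_j}^\ast T_u=\rho(\langle\hgamma u_j,u\rangle)$ has parity $\epsilon(\gamma)+\deg u$, is norm continuous in $\hgamma$, and vanishes off a compact set. Commuting it past $F$ gives $\tF T_u=(-1)^{\deg u}T_uF$ modulo compact operators. So $\tF$ is a connection. Since $C_0(\ft)\subset\bK(\E)$, the lift is a periodic cycle.

Conversely, a periodic cycle is a cycle over $\bK(\E)=\Pi\ltimes_\tau C_0(\ft)$, because $\tF$ commutes with $\Pi^\tau$ in the graded sense. Put $H=\E^\ast\otimes_{\bK(\E)}\tH$. The diagonal action of $\Gamma^\tau$ on $H$ is even, and $\Pi^\tau$ acts trivially, so this is an action of $N$. The $N$-translates of an $\tF$-connection on $H$ are again connections, and we average to get an invariant one. This defines a cycle for $\KK_N(A_\Sigma,Q)$.

Both constructions apply to homotopies. Composed in either order, they return the original module, with an operator that is a connection for the original operator. The two operators differ by a locally compact one, so the segment joining them is a homotopy.
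\end{proof}

\subsection{The Fredholm property.}
Regularity of $\tau$ turns local compactness into compactness on weight spaces.

\begin{lemma}\label{lem:compact}
Let $\tH$ be the module of a periodic cycle or of a homotopy. Let $R$ be a locally compact operator of finite propagation on $\tH$, which commutes with the $P_\mu$ and satisfies $\heta R\heta^{-1}=\pm R$ for all $\eta\in\Pi$. Then $RP_\mu$ is compact for each $\mu\in\Lambda$.
\end{lemma}
\begin{proof}
Choose $\chi\in C_c(\ft)$ with $\sum_\eta\eta\chi=1$. The operators $R_\eta=\phi(\eta\chi)R=\pm\heta R_0\heta^{-1}$ are compact, and they sum strictly to $R$. By finite propagation there is a sublattice $\Pi'\subset\Pi$, of finite index $m$, such that $R_\eta^\ast R_{\eta'}=R_\eta R_{\eta'}^\ast=0$ whenever $0\ne\eta-\eta'\in\Pi'$. Hence, for any subset $I\subset\Pi$,
\begin{equation}\label{eq:orth}
\Big\|\sum_{\eta\in I}R_\eta P_\mu\Big\|\le m\sup_{\eta\in I}\|R_\eta P_\mu\|=m\sup_{\eta\in I}\|R_0P_{\mu-\kappa(\eta)}\|.
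\end{equation}
Since $R_0$ is compact and $\kappa$ is injective, $\|R_0P_{\mu-\kappa(\eta)}\|\to0$ as $\eta\to\infty$. So $\sum_\eta R_\eta P_\mu$ converges in norm.
\end{proof}

Taking $R=\tF^2-1$, we see that the operator of a periodic cycle is Fredholm on each weight space. Thus $\ker\tF$ is a finite module. As $\Lambda/\Pi$ is finite, $\tF$ is invertible on the orthogonal complement of its kernel. Applied to a homotopy, the lemma gives a $\Gamma_\mu^\tau$-equivariant homotopy of $Q$-linear Fredholm operators on each weight space. By homotopy invariance of the equivariant Clifford index, $[\ker\tF]\in R_i(\Gamma^\tau)$ depends only on the homotopy class. We obtain a homomorphism
\[ \Index\colon\KK_N(A_\Sigma,Q)\to R_i(\Gamma^\tau),\qquad[(H,\rho,F)]\mapsto[\ker\tF]. \]

\subsection{Contracting a cycle to its kernel.}
A finite module $E$ defines a periodic cycle with operator $0$, in which $h\in C_0(\ft)$ acts on $E_\mu$ by the scalar $h(\xi_\mu)$. We call it the \emph{discrete cycle} of $E$.

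\begin{proposition}\label{prop:contract}
Every periodic cycle $(\tH,\phi,\tF)$ is homotopic to the discrete cycle of $\ker\tF$.
\end{proposition}
\begin{proof}
For $s\in[0,1]$ define a representation $\phi_s$ of $C_0(\ft)$ by
\[ \phi_s(h)P_\mu=\phi(h_{s,\mu})P_\mu,\qquad h_{s,\mu}(\xi)=h\big(\xi_\mu+s(\xi-\xi_\mu)\big). \]
This is a strongly continuous family of non-degenerate representations, with $\phi_1=\phi$. They are covariant, because $\Gamma$ acts affinely and $\xi_{\gamma\mu}=\gamma\xi_\mu$. The propagation of $\tF$ for $\phi_s$ is at most its propagation for $\phi$. To see that $(\tH,\phi_s,\tF)$ is a homotopy, fix $h\in C_c^\infty(\ft)$, and let $Z_s$ be either of
\[ \phi_s(h)(\tF^2-1),\qquad[\tF,\phi_s(h)]. \]
We must show that $Z_s$ is a norm continuous path of compact operators.

Let $\psi_r$ be the operator acting on $\tH_\mu$ as the spectral projection of $\phi$ for the ball of radius $r$ about $\xi_\mu$. It commutes with $\Gamma^\tau$, and tends strongly to $1$ as $r\to\infty$. We claim:
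\begin{enumerate}[label=(\roman*)]
\item for each $\mu$, the path $Z_sP_\mu$ is compact and norm continuous;
\item $\sup_s\|(1-\psi_r)Z_s\|\to0$ as $r\to\infty$;
\item for each $r$, the path $\psi_rZ_sP_\mu$ vanishes identically for all but finitely many $\mu$.
\end{enumerate}
Statements (ii) and (iii) give $\sup_s\|Z_sP_\mu\|\to0$ as $\mu\to\infty$. Since $Z_s$ commutes with the $P_\mu$, this and (i) are what is required.

Suppose $h$ is supported in the ball of radius $r_0$ about $0$. Then $h_{s,\mu}$ vanishes on the open ball of radius $|\xi_\mu|-r_0$ about $\xi_\mu$, for every $s$. Together with finite propagation, this proves (iii).

For any $R$ as in Lemma \ref{lem:compact} we have
\begin{equation}\label{eq:tail}
\|(1-\psi_r)R\|=\max_{\mu\in\Lambda/\Pi}\|(1-\psi_r)RP_\mu\|\longrightarrow0\qquad(r\to\infty).
\end{equation}
The lemma and \eqref{eq:tail}, with $R=\tF^2-1$, prove (i) and (ii) for the first choice of $Z_s$.

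For the second choice, let $e_k(\xi)=e^{\sqrt{-1}\langle k,\xi\rangle}$ for $k\in\ft^\ast$, and put
\[ R(k)=\phi(e_{-k})\tF\phi(e_k)-\tF. \]
This operator is locally compact, since
\[ \phi(h')[\tF,\phi(e_k)]=[\tF,\phi(h'e_k)]-[\tF,\phi(h')]\phi(e_k),\qquad h'\in C_0(\ft). \]
A translation multiplies $e_k$ by a constant. So $R(k)$ satisfies the hypotheses of Lemma \ref{lem:compact}, with propagation independent of $k$. By \eqref{eq:orth}, $\|R(k)\|\le m\|\phi(\chi)R(k)\|$. The right side is at most $C|k|$, because it involves $e_k$ only on a fixed compact set. Hence
\[ \|R(k)-R(k')\|=\|R(k-k')\|\le C|k-k'|. \]
In particular \eqref{eq:tail} holds for $R(k)$ uniformly on bounded sets of $k$. Writing $h=\int\widehat h(k)e_k\,dk$, we have
\[ [\tF,\phi_s(h)]P_\mu=\int_{\ft^\ast}\widehat h(k)\,e_k\big((1-s)\xi_\mu\big)\,\phi(e_{sk})\,R(sk)P_\mu\,dk. \]
Here $\widehat h$ is integrable, $\|R(sk)\|\le2\|\tF\|$, and $\psi_r$ commutes with $\phi(e_{sk})$. So (i) and (ii) follow by dominated convergence.

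At $s=0$, the function $h$ acts on $\tH_\mu$ by the scalar $h(\xi_\mu)$, and so commutes with $\tF$. The cycle is then the sum of the discrete cycle of $\ker\tF$ and a cycle with invertible operator. Deforming the invertible operator to its sign gives a degenerate cycle, which is null-homotopic.
\end{proof}

\begin{theorem}\label{thm:torus}
The map $\Index\colon\KK_N(A_\Sigma,Q)\to R_i(\Gamma^\tau)$ is an isomorphism. Its inverse is
\[ \pt[E]=\sum_{\mu\in\Lambda/\Gamma}\ind_{N_\mu}^N\ev_\mu^\ast[V^\ast\otimes E_\mu]. \]
\end{theorem}
\begin{proof}
The lift of the $\mu$-th summand has operator $0$ and is supported on the orbit $\Gamma\xi_\mu$. Its fibre at $\xi_\mu$ is the $\Gamma_\mu^\tau$-module $V\otimes_{\bK(V^\ast)}V^\ast\otimes E_\mu=E_\mu$. So $\pt[E]$ lifts to the discrete cycle of $E$, and $\Index\circ\pt$ is the identity. By Propositions \ref{prop:lift} and \ref{prop:contract}, so is $\pt\circ\Index$.
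\end{proof}

\section{The map $\sI\colon\K_i^G(X,\A)\to R_i(LG^\tau)$}
The algebra $A_\Sigma$ acts on $C_0(\A|_U)$ by pullback. The module $C_0(\A|_U)\otimes\Cliff(\fp)$, with the operator $c(\zeta)$, defines a Bott element $\beta\in\KK_N(A_\Sigma,A\otimes\Cliff(\fp))$. Put
\[ \res\colon\K_i^G(X,\A)\to\KK_N(A_\Sigma,Q),\qquad\res(x)=\beta\otimes_Ax. \]
This product has an explicit representative. Let $(H,\rho,F)$ represent $x$. The algebra $C(X)$ acts on $H$, and commutes with $F$ up to locally compact operators. Let $H_U$ be the closure of $C_0(U)H$, and $\omega=(1-|\zeta|^2)^{1/4}\in C_0(U)$. Define
\begin{equation}\label{eq:Fbeta}
H_\beta=H_U\otimes\Cliff(\fp),\qquad F_\beta=c(\zeta)+\omega F\omega\otimes1.
\end{equation}
For $a\in A_\Sigma$, the product $\omega a$ lies in $A$. It follows that $F_\beta$ commutes with $A_\Sigma$ modulo compact operators. It also follows that, up to a locally compact operator, $F_\beta$ equals $c(\zeta)+(1-c(\zeta)^2)^{1/2}F_U$, where the connection $F_U$ is the compression of $F$ to $H_U$. By \cite[Proposition 18.10.1]{Blackadar}, $(H_\beta,F_\beta)$ is a cycle representing $\res(x)$.

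\begin{definition}\label{def:I}
Let $(\tH,\phi,\tF)$ be the lift \eqref{eq:lift} of the cycle \eqref{eq:Fbeta}. With $\sB$ as in Section \ref{sec:adm}, we define
\[ \mathbf H=\sB(\tH_\reg),\qquad\mathbf F=\sB\big(\tF|_{\tH_\reg}\big),\qquad\sI(x)=[\ker\mathbf F]. \]
\end{definition}

Note that $\mathbf H$ depends only on $(H,\rho)$, and that $\mathbf F$ is an affine function of $F$. The discussion after Lemma \ref{lem:compact} shows that $\mathbf F$ has closed range, and that $\ker\mathbf F=\sB((\ker\tF)_\reg)$ has finite length. This proves Theorem \ref{thm:main}(a). Moreover $\sI$ is well defined, since
\begin{equation}\label{eq:I}
\sI(x)=\sB\big(\Index(\res x)_\reg\big).
\end{equation}

To prove part (b) we use a map in the other direction. Let $\iota\colon A\to A_\Sigma$ be restriction of sections, and put
\[ \ind\colon\KK_N(A_\Sigma,Q)\to\K_i^G(X,\A),\qquad\ind(y)=\ind_N^G(\iota^\ast y). \]
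By naturality and transitivity, the map \eqref{eq:J} is
\begin{equation}\label{eq:Jpt}
J=\ind\circ\pt.
\end{equation}

\subsection{Abelianization.}
The next result is a K-homology version of the argument with the Weyl map $G\times_N\Sigma\to X$ in \cite[Section 7]{FHTIII}.

\begin{proposition}\label{prop:weyl}
The composition $\ind\circ\res$ is an automorphism of $\K_i^G(X,\A)$.
\end{proposition}
\begin{proof}
Let $B$ be $\bC$ or $\Cliff(\fp)$. An equivariant K-theory class $\theta$ of $C(X)\otimes B$ defines an equivariant KK-class $m(\theta)$ from $A$ to $A\otimes B$: tensor with $A$, then apply the multiplication map $A\otimes C(X)\to A$. For $B=\bC$ this gives a unital ring homomorphism $m\colon\K^0_G(X)\to\KK_G(A,A)$.

Let $\theta$ be the $N$-equivariant class of $(C_0(U)\otimes\Cliff(\fp),c(\zeta))$. The cycles for $m(\theta)$ and $\iota^\ast\beta$ have the same module and operator. In the coordinates $(g,\zeta)$ on $U$, a section $a\in A$ acts by $a(g,\zeta)$ in the first and by $a(g,0)$ in the second. The actions $a(g,s\zeta)$ give a homotopy, so $\iota^\ast\beta=m(\theta)$. By naturality,
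\[ \ind(\res x)=m(e)\otimes_Ax,\qquad e=\ind_N^G(\theta)\in\K_G^0(X). \]
It suffices to show that $e$ is invertible.

We compute the fibre $e(g)\in R(K)$ at a point $g\in\Sigma$, where $K=G_g$. It is the product with $[\sD_{G/N}]$ of the class of Clifford multiplication by the $K$-invariant vector field
\[ w(aN)=[a,\zeta(a^{-1}ga)]\in G\times_N\fp=T(G/N), \]
defined on the open set where $a^{-1}ga\in U$. By Lemma \ref{lem:lie}, the zero set of $w$ is $Z=K/(K\cap N)$. Its normal space at the base point is $\fk^\perp$, where $\fk$ is the Lie algebra of $K$. By \eqref{eq:linear}, the derivative of $w$ there is $1-\Ad_g$, and
\[ \langle(1-\Ad_g)z,z\rangle=\tfrac12|(1-\Ad_g)z|^2>0,\qquad0\ne z\in\fk^\perp. \]
So near $Z$, the linear homotopy from $w$ to the radial vector field has no zeros off $Z$. By \eqref{eq:thom}, $e(g)$ is the index of $\sD_Z$:
\[ e(g)=\sum_j(-1)^j[H^j(Z,\bC)]\in R(K). \]
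Now $Z$ is the quotient of the identity component of $K$ by the normalizer of a maximal torus, and so has the rational cohomology of a point \cite{Borel}. Hence $e(g)=1$.

Every orbit meets $\Sigma$, so $e-1$ vanishes on each orbit. By the slice theorem, it vanishes on an invariant neighborhood of each orbit. Finitely many such neighborhoods cover $X$, and therefore $e-1$ is nilpotent.
\end{proof}

\subsection{Singular weights.}
\begin{proposition}\label{prop:sing}
The map $J$ vanishes on $R_i(\Gamma^\tau)_\sing$.
\end{proposition}
\begin{proof}
Let $E$ be finite and $\mu$ singular. Put $\xi=\xi_\mu$, $K=G_{g_\mu}$ and $L=N_\mu$, so that $L$ is the normalizer of $T$ in $K$. Write $\fp=\fk^\perp\oplus\fm$ with $\fm=\fk\cap\fp$. The map $k\mapsto p_\xi^{-1}kp_\xi$ embeds $K$ in $LG$, and sends $L$ onto $\Gamma_\mu$. It defines an extension $K^\tau$ acting on $V$, and $\ev_\mu\colon A\to\bK(V^\ast)$ is $K$-equivariant. By transitivity and naturality, the $\mu$-th term of \eqref{eq:J} is
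\[ \ind_K^G\,\ev_\mu^\ast\,\ind_L^K[V^\ast\otimes E_\mu]. \]
The class $\ind_L^K[V^\ast\otimes E_\mu]$ is represented by $1\otimes\D$ on $V^\ast\otimes L^2(K^\tau\times_{L^\tau}E_\mu)$. Here $\D$ is any invariant Dirac operator on $K/L$ for the $\Cliff(\fm)$-module $E_\mu$ which is linear over $\bC_i\otimes\Cliff(\fk^\perp)$. Since $1\otimes\D$ commutes with $\bK(V^\ast)$, the class is zero if $\D$ can be chosen invertible.

By Remark \ref{rem:pin} we may change the extension of $K$ so that the action on $\Cliff(\fk^\perp)$ is trivial. This does not change $\mu$. Take $\D$ to be Kostant's cubic Dirac operator. It is built from the canonical connection and the $3$-form $\langle[\cdot,\cdot],\cdot\rangle$ on $\fm$, so it is invariant under all components of $K$.

Let $K_0$ be the identity component. On the finite cover $K_0/T$ of $K/L$, the operator $\D$ becomes a sum of copies of the cubic Dirac operator on spinors twisted by the weight $\mu$. The latter has zero kernel unless $\mu$ is regular for the root system of $K_0$ \cite{Kostant,Landweber}. This root system is non-empty, because $\mu$ is singular. On the other hand $\mu$ is fixed by $L$, and hence by the whole Weyl group of $K_0$. So the self-adjoint elliptic operator $\D$ has zero kernel, and is invertible.
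\end{proof}

\subsection{Regular weights.}
\begin{proposition}\label{prop:reg}
On $R_i(\Gamma^\tau)_\reg$ one has $\res\circ J=\pt$.
\end{proposition}
\begin{proof}
Let $E$ be finite and $\mu$ regular. Put $g=g_\mu$ and $K=G_g$. The identity component of $K$ is $T$, so $K=N_\mu$. Let $y=[V^\ast\otimes E_\mu]$ and $x=\ind_K^G\ev_\mu^\ast y$. We must show that $\res(x)=\ind_K^N\ev_\mu^\ast y$.

The class $x$ is the push-forward of $i_K^G(y)\otimes[\sD_C]$ from the conjugacy class $C=G/K$ of $g$. So $\res(x)$ is the product of the restriction of $\beta$ to $C$ with $i_K^G(y)\otimes[\sD_C]$. By Lemma \ref{lem:lie}, the zero set of $\zeta$ in $C\cap U$ is the finite set $C\cap\Sigma=N/K$. We may therefore shrink $C\cap U$ to $N\times_KO$, where $O\subset\fp$ is a small ball, embedded in $C$ by $z\mapsto\exp(z)g\exp(-z)$. Thus $\res(x)=\ind_K^N(x_O)$, where $x_O\in\KK_K(A_\Sigma,Q)$ is the contribution of $O$.

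The section $z\mapsto\exp(z)$ trivializes $G\to G/K$ over $O$, $K$-equivariantly. In this trivialization $i_K^G(y)$ becomes the constant family $y$. We make three $K$-equivariant deformations of the remaining data.
\begin{itemize}
\item The metric and the orthonormal frame on $O$ are the Euclidean ones at $0$. We deform them to the Euclidean ones on all of $O$.
\item The algebra $A_\Sigma$ acts at $z$ through a homomorphism $\alpha_z\colon A_\Sigma\to\bK(V^\ast)$, depending continuously on $z$, with $\alpha_0=\ev_\mu$. The homomorphisms $\alpha_{sz}$ deform it to $\ev_\mu$.
\item By \eqref{eq:linear}, on $O$ we have $\zeta=-(1-\Ad_g)z+O(|z|^2)$. Since $\Ad_g$ has no fixed vector in $\fp$, this has positive inner product with $-z$ for small $z\ne0$. We deform $\zeta$ linearly to $-z$.
\end{itemize}
The result is
\[ x_O=\ev_\mu^\ast y\otimes_{\Cliff(\fp)}\big(\beta^-\otimes_{C_0(\fp)}[\sD_\fp]\big), \]
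which equals $\ev_\mu^\ast y$ by Lemma \ref{lem:rotation}.
\end{proof}

\subsection{Inverse of the Freed-Hopkins-Teleman map.}
\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The map $\ind$ is surjective by Proposition \ref{prop:weyl}, and $\pt$ is bijective by Theorem \ref{thm:torus}. By \eqref{eq:Jpt}, $J$ is surjective. By Proposition \ref{prop:sing}, so is its restriction
\[ J_\reg\colon R_i(\Gamma^\tau)_\reg\to\K_i^G(X,\A). \]
Proposition \ref{prop:reg} and Theorem \ref{thm:torus} give $\Index\circ\res\circ J_\reg=\mathrm{id}$. Hence $J_\reg$ is bijective, and its inverse is $\Index\circ\res$. In particular the singular part of $\Index(\res x)$ is always zero. By \eqref{eq:I} and \eqref{eq:FHTJ},
\[ \sI=\sB\circ J_\reg^{-1},\qquad\FHT=J_\reg\circ\sL, \]
and these maps are mutually inverse.
\end{proof}

\begin{remark}
Let $G$ be simple and simply connected, and $f=1$. Let $\mathfrak n_-$ be the sum of the negative root spaces. For an irreducible representation $R_\lambda$ of $G$, consider the cycle $V^\ast\otimes R_\lambda$ supported at the identity. Then $\tF=0$, and $\tH$ is induced from the $N$-module $R_\lambda\otimes\Cliff(\fp)$. Tensor it over $\Cliff(\fp)$ with $\wedge\mathfrak n_-$, and take the graded $T$-character. The result is the Weyl-Kac numerator, which is the value of the map of \cite[Section 6.2]{Loizides} on this cycle. These cycles generate the group, so that map is the character of $\Index\circ\res$.
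\end{remark}

\begin{example}\label{ex:SO3}
In general the character loses information, as was observed for representations in \cite[Section 6]{FHTcomplex}. Let $G=SO(3)$ and $f=1$, and let $\xi$ be half of a generator of $\Pi$. The centralizer of $g_\xi$ is $O(2)$. Both $\Lambda$ and $\nu(\xi)$ lie in $\nu(0)+\frac12\Pi^\ast$. Multiplying $\tau$ by the pullback of $U(2)\to SO(3)$ moves $\Lambda$ to the other coset of $\Pi^\ast$ in this set. So for any non-zero $\kappa$ that occurs, we can arrange that $\xi=\xi_\mu$ for a regular weight $\mu$, with $\Gamma_\mu/T=\bZ_2$.

By Remark \ref{rem:pin}, the modules of weight $\mu$ are the graded modules over either $\bC\oplus\bC$ or $\bC_1$, depending on $\epsilon$. Both cases occur, since $\Gamma_\mu$ meets both components of $LG$. In the first case, two independent classes in $\K_0^G(G,\A)$ have the same character. In the second, $\K_1^G(G,\A)\ne0$.
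\end{example}

\begin{remark}
Regularity cannot be omitted from the construction. Let $G=U(1)$ with the trivial twisting. The class of a point lifts to the zero operator on $\ell^2(\bZ)$, and this whole space has weight $0$, so the kernel is not finite.
\end{remark}

\section{Specialization to geometric cycles}
By a \emph{geometric cycle} we mean a triple $(M,\Phi,\cS)$. Here $M$ is a closed Riemannian $G$-manifold and $\Phi\colon M\to X$ is smooth and equivariant. The third entry $\cS$ is an equivariant bundle of Hilbert modules over $\bC_i\otimes\Cliff(TM)$, with a non-degenerate action of $\Phi^\ast\A$ of finite multiplicity. The class of the cycle is
\[ x=[\cS]\otimes_{\Cl(M)}[\sD_M]\in\K_i^G(X,\A). \]
A D-cycle \cite{BCW} gives such a triple, after smoothing the map and absorbing the vector bundle into $\cS$. Since $J$ is surjective, every class is represented by a geometric cycle.

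\subsection{The Dirac operator on a covering space.}
Let $Y=\Phi^{-1}(U)$, and let $\Y=Y\times_\Sigma\ft$ be its $\Pi$-covering. The group $\Gamma$ acts properly on $\Y$. The pullback of $\A$ to $\Y$ is trivialized, so the pullback of $\cS$ has the form $V^\ast\otimes S$. Here $S$ is a finite rank $\Gamma^\tau$-equivariant bundle of $\bC_i\otimes\Cliff(T\Y)$-modules, which we equip with an invariant smooth structure.

The map
\[ z=\big(\zeta/\sqrt{1-|\zeta|^2}\big)\circ\Phi\colon Y\to\fp \]
is proper. Add to the metric of $Y$ the pullback under $z$ of the metric of $\fp$. The new metric is complete and $N$-invariant, and both $z$ and the projection $\Y\to\ft$ have bounded derivative. Choose an invariant Clifford connection on $S$ for this metric, and let $\D$ be its Dirac operator. Define
\[ \D_\beta=\D\otimes1+1\otimes c(z)\qquad\text{on }L^2(\Y,S\otimes\Cliff(\fp)). \]
This operator is $Q$-linear and invariant.

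\begin{theorem}\label{thm:geo}
The $L^2$-kernel of $\D_\beta$ is a finite module, and
\[ \sI(x)=\big[\sB\big((\ker\D_\beta)_\reg\big)\big]. \]
\end{theorem}
\begin{proof}
The operator $1_{V^\ast}\otimes\D_\beta$ commutes with $\Pi$. It descends to an operator $\D'_\beta$ on $H'=L^2(Y,\cS\otimes\Cliff(\fp))$. As the metric is complete, both $\D_\beta$ and $\D'_\beta$ are essentially self-adjoint with finite propagation speed. The usual proofs \cite[Chapter 10]{HigsonRoe} are unaffected by the locally constant factor $V^\ast$. Since $dz$ is bounded,
\begin{equation}\label{eq:square}
\D_\beta^2=\D^2+|z|^2+[\D,c(z)],
\end{equation}
where the last term is bounded, and likewise for $\D'_\beta$.

The map $\Y\to\ft\times\fp$ is proper. So by \eqref{eq:square} and the Rellich lemma, the resolvent of $\D_\beta$ is locally compact over $C_0(\ft)$. In the same way, the resolvent of $\D'_\beta$ becomes compact when multiplied by a section of $\A|_\Sigma$ which is the product of a smooth function of small support and a finite rank operator. Such sections span a dense subspace of $A_\Sigma$, and have bounded commutators with $\D'_\beta$. Thus $\D'_\beta$ is an unbounded cycle for $\KK_N(A_\Sigma,Q)$.

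Next, $\res(x)$ is the product of the unbounded cycle $(C_0(Y,\cS\otimes\Cliff(\fp)),c(z))$ with $[\sD_Y]$. We check that $\D'_\beta$ satisfies Kucerovsky's three conditions \cite[Theorem 13]{Kucerovsky} for this product. The connection condition holds for smooth compactly supported sections, by the Leibniz rule. The domain of $\D'_\beta$ is contained in that of $c(z)$, by \eqref{eq:square}. Finally $[c(z),\D'_\beta]$ differs from $2|z|^2$ by a bounded operator, and so is bounded below. Hence $\D'_\beta$ represents $\res(x)$.

It remains to identify the lift. Contracting $V$ with $V^\ast$ gives $\E\otimes_{A_\Sigma}H'=L^2(\Y,S\otimes\Cliff(\fp))$. Let $u=\chi v$, with $\chi$ smooth of small support and $v\in V$ homogeneous. The operator
\[ \D_\beta T_u-(-1)^{\deg u}T_u\D'_\beta \]
is, up to sign, contraction with $v$ followed by Clifford multiplication by $d\chi$. It is bounded, and its product with the resolvent of $\D'_\beta$ is compact. The resolvent integral for $t(1+t^2)^{-1/2}$ then shows that the bounded transform of $\D_\beta$ is a connection for that of $\D'_\beta$. The same holds for any other normalizing function $b$, since the change is locally compact.

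Choose $b$ to vanish only at $0$ and to have compactly supported Fourier transform. Then $b(\D_\beta)$ is an invariant connection of finite propagation. The segment joining it to the operator \eqref{eq:lift} is a homotopy of periodic cycles. Therefore $\ker\D_\beta$ is finite and $\Index(\res x)=[\ker\D_\beta]$. The result follows from \eqref{eq:I}.
\end{proof}

\subsection{Application to Hamiltonian loop group spaces.}
Let $G$ be connected. By \cite{LMS}, a prequantized proper Hamiltonian loop group space determines a twisted spin-c structure on its quasi-Hamiltonian space, and hence a geometric cycle. Following Meinrenken \cite{Meinrenken}, one takes the class $x$ of this cycle as the quantization. Suppose the resulting twisting is regular. Theorems \ref{thm:main} and \ref{thm:geo} then show that $x$ is the image under $\FHT$ of the graded representation generated by the $L^2$ solutions of $\D_\beta$ of regular weight. So the agreement of the K-homological and index-theoretic quantizations, proved in \cite{Loizides} for simple and simply connected groups, needs neither hypothesis, provided the index is taken equivariantly for $\Gamma^\tau$.

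\end{document}
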